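# Removing the Cautis differential: a short proof of the Qi–Sussan theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qi and Sussan attach to a braid $\beta$ a $p$-complex $p\mathrm H(\beta,kp+2)$. Their theorem says that it is a finite-dimensional framed link invariant which, for even $k$, categorifies the Jones polynomial at a $2p$th root of unity. We give a short proof for every odd prime $p$ and every $k\ge1$. The key point is that a change of basis removes the Cautis differential from the construction. We also settle the boundary case $k=0$. Finiteness and the Euler characteristic formula hold there too, but invariance holds only for $p=3$: for $p\ge5$ the Hopf link is a counterexample.

## 1. Introduction

Fix a field $\Bbbk$ of odd characteristic $p$ and an integer $k\ge0$. Put
$$N=kp+2,\qquad \mathbb O_p=\mathbb Z[q^{\pm1}]/(1+q^2+\dots+q^{2p-2}).$$
Let $P_N$ be the $\mathfrak{sl}_N$ link polynomial. It satisfies
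$$q^NP_N(L_+)-q^{-N}P_N(L_-)=(q-q^{-1})P_N(L_0),$$
and its value on the $n$-component unlink is $[N]^n$, where $[N]=q^{1-N}+q^{3-N}+\dots+q^{N-1}$. Thus $P_2$ is the unreduced Jones polynomial.

### Previous work

Triply graded link homology [KR1] is computed by the Hochschild homology of Rouquier complexes [Kh1]. Khovanov and Rozansky [KR2] showed that the vector field $\sum x_i^2\,\partial/\partial x_i$ acts on it, after a framing correction. Cautis [Ca] introduced a further differential $d_C$, contraction with $\sum x_i^N\,\partial/\partial x_i$; see also [RW, QRS].

Qi and Sussan combined these structures in characteristic $p$, for $k=0$ in [QS1] and for general $k$ in [QS2]. They define $p\mathrm H(\beta,N)$ and a version $p\widehat{\mathrm H}(\beta,N)$ without framing correction. The statement in the abstract is the main theorem of [QS2].

Theirs is the only proof I know. It uses relative $p$-homotopy categories, relative $p$-Hochschild homology, an equivariant verification of the braid relations, and filtrations of bicomplexes for the two stabilizations. The Euler characteristic is imported from [Ca]. The paper [QRSW1] treats a bigraded variant by similar arguments, and the recent [QRSW2] concerns a different homology theory.

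### Results

**Theorem 1.**

* **(a)** For every $k\ge0$, both $p\mathrm H(\beta,N)$ and $p\widehat{\mathrm H}(\beta,N)$ are finite-dimensional, with Euler characteristic $P_N(\hat\beta)\in\mathbb O_p$. For even $k$ this equals $P_2(\hat\beta)\in\mathbb O_p$, the Jones polynomial at a $2p$th root of unity.
* **(b)** Suppose $k\ge1$, or $k=0$ and $p=3$. Then $p\mathrm H(\beta,N)$ is an invariant of the oriented link $\hat\beta$, and in particular of the framed link. Also $p\widehat{\mathrm H}(\beta,N)$ is an invariant of the framed link.
* **(c)** If $k=0$ and $p\ge5$, neither is an invariant of the framed link.

Parts (a) and (b) give the whole main theorem of [QS2] for all $k\ge1$, that is, for all the homologies new in that paper. Part (c) shows that the one case omitted from (b) is false. Remark 8 locates the missing term in the original argument.

Three things make the proof short.

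1. For $k\ge1$ the Cautis differential can be conjugated away (§3), so it never has to be carried through a Markov move.
2. The equivariant braid relations follow all at once from the ordinary ones, by truncation (Lemma 5).
3. Both stabilizations follow from one Künneth formula over $\Bbbk$ (Lemma 7).

No result of [QS1], [QS2] or [Ca] is used. Beyond elementary algebra and the existence of $P_N$, we use Markov's theorem and Rouquier's ordinary braid relations, both stated in §4.

## 2. The construction

### ∂-modules

A *$\partial$-module*, or $p$-complex, is a graded module over $\Bbbk[\partial]/(\partial^p)$, with $\deg\partial=2$. We write $q^aM$ for $M$ with degrees raised by $a$. On tensor products $\partial$ acts by the Leibniz rule.

The following facts are standard [Kh2]. Every $\partial$-module is a direct sum of Jordan blocks of size at most $p$. Free modules are projective and injective, and stay free after tensoring with any module.

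The *slash homology* of $M$ is the sum of its non-free blocks. Write $M\sim M'$ if the slash homologies are isomorphic. This is isomorphism in the homotopy category of $p$-complexes.

If the slash homology of $M$ is finite-dimensional, let $\chi(M)\in\mathbb O_p$ be its graded dimension. Such modules are closed under extensions and $\chi$ is additive, because free summands of either end split off a short exact sequence.

### The p-extension

Let $(X,d)$ be a bounded cochain complex of $\partial$-modules. Put $\epsilon_j=1$ for even $j$ and $\epsilon_j=p-1$ for odd $j$. Define
$$SX=\bigoplus_j\ \bigoplus_{0\le r<\epsilon_j}t^rX^j .$$
The operator $t$ raises $r$ by one, with the rule $t^{\epsilon_j}x=dx$ for $x\in X^j$. So odd terms are repeated $p-1$ times, and $t^p=0$.

Shift the grading of $t^rX^j$ by $c_j+2r$, where $c_0=0$ and $c_{j+1}=c_j+2\epsilon_j$. Then $SX$ is a $\partial$-module under the *total differential* $D=\partial+t$. The functor $S$ is exact. The module $SX$ is filtered by the modules $q^{c_j}X^j\otimes\Bbbk[t]/(t^{\epsilon_j})$. Hence, if every $X^j$ has finite-dimensional slash homology, so does $SX$, and
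$$\chi(SX)=\sum_j(-1)^j\chi(X^j).\tag{1}$$

For a multicomplex with commuting differentials $d_1,\dots,d_m$, we can apply $S$ in each direction. This gives $S_1\cdots S_mX$, with total differential $\partial+t_1+\dots+t_m$.

### Rouquier complexes

Let $R=\Bbbk[x_1,\dots,x_n]$, with $\deg x_i=2$ and the derivation $\partial x_i=x_i^2$. A *$\partial$-bimodule* is a graded $R$-bimodule that is also a $\partial$-module, subject to the Leibniz rule. Write $x_i$ and $x_i'$ for the left and right actions, and $MM'$ for $M\otimes_RM'$.

A *twist* is a linear form $f$ in the $x_i$ with coefficients in $\mathbb F_p$. The $\partial$-bimodule $M^f=R^fM$ is $M$ with $\partial$ replaced by $\partial+f$.

Let $s_i=(i,i+1)$, $B_i=R\otimes_{R^{s_i}}R$ and $e_i=x_i+x_{i+1}$. Explicitly,
$$B_i=R[x_i']\big/\big((x_i'-x_i)(x_i'-x_{i+1})\big),\qquad x_{i+1}'=e_i-x_i'.\tag{2}$$
Define the following complexes, with $B_i$ in cohomological degree $0$:
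$$T_{\sigma_i}=q^{-N-1}\big[B_i\xrightarrow{\,1\mapsto1\,}R\big],\qquad 
T_{\sigma_i^{-1}}=\big[q^{N+1}R\xrightarrow{\,1\mapsto x_{i+1}-x_i'\,}q^{N-1}B_i^{-e_i}\big].$$
For a braid word $\beta$, let $T_\beta$ be the product of the complexes of its letters.

### Hochschild homology

Let $\theta_1,\dots,\theta_n$ be odd variables of cohomological degree $-1$ and $q$-degree $2N$, and put $\xi_i=\partial/\partial\theta_i$. Then $\mathrm{HH}(M)$ is the homology of the Koszul complex
$$K(M)=M\otimes\Lambda(\theta_1,\dots,\theta_n),\qquad \delta=\sum_i(x_i-x_i')\xi_i,\qquad \partial\theta_i=(x_i+x_i')\theta_i .$$
The operators $\partial$, $x_i$ and $\xi_i$ descend to $\mathrm{HH}(M)$. There $x_i=x_i'$, so $[\partial,\xi_i]=-2x_i\xi_i$ and
$$[\partial,x_i^m\xi_i]=(m-2)\,x_i^{m+1}\xi_i .\tag{3}$$
In particular, each $x_i^N\xi_i$ commutes with $\partial$. The *Cautis differential* is
$$d_C=\sum_i\big(x_i^N+(x_i')^N\big)\xi_i=2\sum_ix_i^N\xi_i .$$

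For each component $c$ of $\hat\beta$, let $\mathrm{fr}(c)$ be its blackboard framing number, the signed count of its self-crossings. Choose a strand $i_c$ on $c$, and put $f_\beta=-2\sum_c\mathrm{fr}(c)\,x_{i_c}$.

**Definition** ([QS2, §4]). Regard $q^{-n(N-1)}\mathrm{HH}(T_\beta^f)$, with $\mathrm{HH}$ applied termwise, as a multicomplex. It has one direction for each letter of $\beta$ and a last direction with differential $d_C$. Apply $S$ in every direction, and take slash homology for the total differential. The result is $p\mathrm H(\beta,N)$ when $f=f_\beta$, and $p\widehat{\mathrm H}(\beta,N)$ when $f=0$.

## 3. Removing the Cautis differential

We use the polynomial $g(a,b)=\sum_{r=0}^{p-2}a^{p-2-r}(-b)^r$. It satisfies
$$(a+b)\,g=a^{p-1}-b^{p-1},\qquad (a+b)^{p-1}=a^{p-1}-bg=b^{p-1}+ag .\tag{4}$$
To check the last two equalities, multiply by $a+b$.

The first lemma lets us work with ordinary complexes. It reflects Rickard's description of the stable category [Ri], which is also used in [QRSW2]. We write $\simeq$ for a zigzag of quasi-isomorphisms of bounded complexes of $\partial$-modules.

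**Lemma 2.**

* (a) If $X\simeq X'$, then $SX\sim SX'$.
* (b) For a bounded multicomplex $X$, we have $S_1\cdots S_mX\sim S(\operatorname{Tot}X)$.

*Proof.* (a) A bounded acyclic complex is an iterated extension of complexes $[Z\xrightarrow{=}Z]$. The functor $S$ sends each of these to a shift of $Z\otimes\Bbbk[t]/(t^p)$, which is free. So $S$ sends acyclic complexes to free modules. The source and target of a quasi-isomorphism both embed in its mapping cylinder with acyclic quotient, and (a) follows.

(b) The $S_i$ commute, so by induction we may take $m=2$. On $X^{ij}$ the differential of $\operatorname{Tot}X$ is $d=d_1+(-1)^id_2$. For $x\in X^{ij}$, put $\phi(x)=g(t_1,t_2)x$ if $i$ and $j$ are both odd, and $\phi(x)=x$ otherwise. Then
$$(t_1+t_2)^{\epsilon_{i+j}}\phi(x)=\phi(dx).$$
This is clear when $i$ and $j$ are both even, and the other three cases are the three equalities in (4). So $t^rx\mapsto(t_1+t_2)^r\phi(x)$ is a natural map of $\partial$-modules $S(\operatorname{Tot}X)\to S_1S_2X$.

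We claim it is injective with free cokernel. Both sides are exact in $X$, so we may assume that $X$ lies in one bidegree $(i,j)$. The map is then bijective unless $i$ and $j$ are both odd. In that case it is $X$ tensored with the inclusion
$$\Bbbk g\subset\Bbbk[t_1,t_2]/(t_1^{p-1},t_2^{p-1}).$$
The quotient has dimension $p(p-2)$. Since $g(t_1,-t_1)=-t_1^{p-2}$, it is generated over $\Bbbk[t_1+t_2]$ by the $p-2$ elements $1,t_1,\dots,t_1^{p-3}$. So it is free. ∎

For $w\in\Bbbk^n$, define an ordinary complex of $\partial$-modules
$$C(\beta,f,w)=\Big(q^{-n(N-1)}\mathrm{HH}(T_\beta^f),\ \ d_T+\sum_iw_ix_i^N\xi_i\Big).$$
It is graded by total cohomological degree, and $d_T$ is induced by the differential of $T_\beta$. We use the Koszul sign rule, so the $\xi_i$ anticommute with $d_T$. Write $\mathbf 2=(2,\dots,2)$. Lemma 2(b) gives
$$p\mathrm H(\beta,N)\sim SC(\beta,f_\beta,\mathbf 2),\qquad p\widehat{\mathrm H}(\beta,N)\sim SC(\beta,0,\mathbf 2).\tag{5}$$

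The hypothesis of Theorem 1(b) says exactly that $N\ge p-1$. It is used only in the next proposition.

**Proposition 3.** If $N\ge p-1$, then $SC(\beta,f,w)\cong SC(\beta,f,0)$ as $\partial$-modules, for every $w$.

*Proof.* Let $(X,d)=C(\beta,f,w)$, and fix $i$ and $\lambda\in\Bbbk$. It suffices to show that adding $\zeta=\lambda x_i^N\xi_i$ to $d$ does not change $SX$ up to isomorphism. Put
$$\eta=-\lambda\,x_i^{N-p+1}\xi_i .$$
By (3) and Wilson's theorem, $(\operatorname{ad}\partial)^{p-1}\eta=-(p-1)!\,\zeta=\zeta$.

For an operator $\psi$ of cohomological degree one on $X$, let $\tilde\psi$ be the operator on $SX$ that sends $t^{\epsilon_j-1}x$ to $\psi x$ for $x\in X^j$, and kills the other copies of $X^j$. Replacing $d$ by $d+\psi$ replaces $t$ by $t+\tilde\psi$. So we must show that $D$ and $D+\tilde\zeta$ are conjugate.

The subspace $X'=\xi_iX$ is stable under $d$ and $\partial$. Let $I$ be the space of operators on $SX$ that kill $SX'$ and have image in $SX'$. Then $I^2=0$, and $I$ is stable under composition with $\partial$ and $t$ on either side. It contains $\tilde\eta$ and $\tilde\zeta$.

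Consider the commuting operators $a=\operatorname{ad}\partial$ and $b=\operatorname{ad}t$ on $I$. We have $a^{p-1}\tilde\eta=\tilde\zeta$. Since $(d+\eta)^2=0$, we also have
$$0=(t+\tilde\eta)^p=\sum_{r=0}^{p-1}t^{p-1-r}\,\tilde\eta\,t^r=b^{p-1}\tilde\eta .$$
Put $h=g(a,b)\tilde\eta\in I$. It has degree $0$, because $\tilde\eta$ has degree $4-2p$. By (4),
$$[D,h]=(a+b)\,g(a,b)\,\tilde\eta=(a^{p-1}-b^{p-1})\tilde\eta=\tilde\zeta .$$
As $I^2=0$, the operator $1+h$ is invertible and $D(1+h)=(1+h)(D+\tilde\zeta)$. ∎

**Remark 4.** So for $k\ge1$ the object $p\mathrm H(\beta,N)$ is a direct sum over Hochschild degrees. It depends on $k$ only through grading shifts of these summands.

## 4. Invariance

We use two classical theorems.

**Rouquier's theorem** [Ro]. *If $\beta$ and $\beta'$ represent the same braid, then $T_\beta$ and $T_{\beta'}$ are homotopy equivalent as complexes of graded $R$-bimodules.*

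Here $\partial$ is ignored. For any field of characteristic $\ne2$, see [EK, Theorem 1]. Our $R$, with its $S_n$-action, is their ring for $n+1$ strands, via $x_i\mapsto x_i-x_{n+1}$.

**Markov's theorem** [Bi]. *Braids with isotopic closures are related by conjugations and by stabilizations $\beta\leftrightarrow\beta\sigma_n^{\pm1}$, where $\beta$ has $n$ strands.*

The moves can be chosen to match the components as a given isotopy does. This refinement is needed only when the labels in Proposition 9 must be tracked, as for $p\widehat{\mathrm H}$.

### Braid relations

For bounded complexes of $\partial$-bimodules, write $Y\approx Y'$ if they are joined by a zigzag of $\partial$-equivariant chain maps that become homotopy equivalences when $\partial$ is forgotten. Additive functors preserve homotopy equivalences. So $\approx$ is compatible with products, and it implies $\mathrm{HH}(Y)\simeq\mathrm{HH}(Y')$.

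Let $\pi_\beta$ be the permutation of $\beta$.

**Lemma 5.** If $\beta$ and $\beta'$ represent the same braid, then $T_\beta\approx T_{\beta'}$. Moreover $T_\beta R^f\approx R^{\pi_\beta f}T_\beta$ for every twist $f$.

*Proof.* Suppose $Y$ is homotopy equivalent to $R$ when $\partial$ is forgotten. The truncation maps
$$Y\longleftarrow\tau_{\le0}Y\longrightarrow H^0(Y)$$
commute with $\partial$. They are natural on the homotopy category of bimodules, and are isomorphisms for $R$. So they are homotopy equivalences, and $Y\approx H^0(Y)$.

Next we compute cohomology. (Its underlying bimodule is well known [Ro].) By (2), the cohomology of $T_{\sigma_i^{\pm1}}$ lies in degree $0$ and is free of rank one on each side. Its generator is $\omega=x_i'-x_i$ for $\sigma_i$, and $\omega=1$ for $\sigma_i^{-1}$. In both cases
$$\omega r=s_i(r)\,\omega\quad(r\in R),\qquad \partial\omega=\pm e_i\,\omega .$$
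These complexes split as complexes of left modules, so the Künneth formula applies. Thus $H^0(T_\gamma)$ is free on a generator $\omega_\gamma$ with
$$\omega_\gamma r=\pi_\gamma(r)\,\omega_\gamma,\qquad \partial\omega_\gamma=\sum_{\text{crossings}}\pm(x_a+x_b)\,\omega_\gamma .$$
Here $a$ and $b$ are the initial positions of the two strands at the crossing, and $\pm$ is its sign.

If $\gamma$ represents the trivial braid, the signed number of crossings of any two strands is zero. Then $\partial\omega_\gamma=0$, and Rouquier's theorem and the first paragraph give $T_\gamma\approx R$. Therefore
$$T_\beta\approx T_\beta T_{\beta'^{-1}}T_{\beta'}\approx T_{\beta'}.$$
In the same way, $T_\beta R^fT_{\beta^{-1}}\approx H^0(T_\beta R^fT_{\beta^{-1}})=R^{\pi_\beta f}$. Multiply on the right by $T_\beta$. ∎

### Conjugation

**Lemma 6.** Let $M$ and $M'$ be $\partial$-bimodules that are free on each side. Then $\mathrm{HH}(MM')\cong\mathrm{HH}(M'M)$ as $\partial$-modules, naturally in $M$ and $M'$.

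*Proof.* On $M\otimes_\Bbbk M'$, the sequences $(1\otimes x_i-x_i'\otimes1)_i$ and $(x_i\otimes1-1\otimes x_i')_i$ are each regular. Their quotients are $MM'$ and $M'M$. Form the Koszul complex on all $2n$ elements, and let $\partial$ multiply the odd generator attached to a difference $y-z$ by $y+z$. Its projections onto $K(MM')$ and $K(M'M)$ are natural, equivariant quasi-isomorphisms. ∎

### Stabilization

The next proof uses a change of variables in a Koszul complex, in the manner of [KR1]. Invariance needs only $w=0$. We record general $w$ for §6.

**Lemma 7.** Let $\beta$ have $n$ strands, let $f$ be a twist in $n+1$ variables, and let $w\in\Bbbk^{n+1}$. Put $\bar f=f|_{x_{n+1}=x_n}$ and $\bar w=(w_1,\dots,w_{n-1},w_n+w_{n+1})$. Then
$$C(\beta\sigma_n^{\pm1},f,w)\simeq C(\beta,\bar f\pm2x_n,\bar w).$$

*Proof.* Let $M$ be a term of $T_\beta$, and write $x'$ for the right action of $x_n$ on $M$. Put $y=x_{n+1}$ and $\theta=\theta_{n+1}$. Up to shift and twist, the corresponding terms of $T_{\beta\sigma_n^{\pm1}}$ are $M[y]$ and $M[y]B_n$.

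Let $z$ be the right action of $x_n$ on $M[y]B_n$, and put $u=z-x'$ and $v=y-z$. By (2),
$$M[y]B_n=\Bbbk[u,v]/(uv)\otimes M,\qquad M[y]=\Bbbk[v]\otimes M .$$
The differential of $T_{\sigma_n}$ sets $u=0$. The differential of $T_{\sigma_n^{-1}}$ multiplies by $v$.

In $K(M[y]B_n)$ we have $\delta\theta=u$ and $\delta(\theta_n+\theta)=x_n-x'$. Take $\theta_n+\theta$ as the $n$th odd variable of $K(M)$. Then, as complexes,
$$K(M[y]B_n)=\big(\Bbbk[u,v]/(uv)\otimes\Lambda(\theta),\ \theta\mapsto u\big)\otimes K(M).$$
The same formula with $u=0$ describes $K(M[y])$. The Künneth formula gives, naturally in $M$,
$$\begin{aligned}
\mathrm{HH}(M[y]B_n)&=\big(\Bbbk[v]\oplus v\Bbbk[v]\theta\big)\otimes\mathrm{HH}(M),\\
\mathrm{HH}(M[y])&=\big(\Bbbk[v]\oplus\Bbbk[v]\theta\big)\otimes\mathrm{HH}(M).
\end{aligned}\tag{6}$$
So the differential of the last crossing is injective on $\mathrm{HH}$ in both cases. Its cokernel is $\theta\otimes\mathrm{HH}(M)$ for $\sigma_n$, and $1\otimes\mathrm{HH}(M)$ for $\sigma_n^{-1}$. Hence $C(\beta\sigma_n^{\pm1},f,w)$ projects quasi-isomorphically onto the complex of these cokernels. It remains to read off the structure they inherit.

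*The operators $x_i$ and $\xi_i$.* For $i\le n$ they act as they do on $\mathrm{HH}(M)$. In the new variables, $y=x'+u+v$ and $\xi_{n+1}=\xi_n+\partial/\partial\theta$. The operators $u$, $v$ and $\partial/\partial\theta$ vanish on both cokernels. So $x_{n+1}$ acts as $x_n$, and $\xi_{n+1}$ acts as $\xi_n$. This produces $\bar f$ and $\bar w$, and we may now assume $f=0$.

*The action of $\partial$ for $\sigma_n$.* For a cycle $m\in K(M)$,
$$\partial(\theta m)=\theta(\partial m+2ym)=\theta(\partial m+2x'm)+2v\theta m .$$
The last term vanishes in the cokernel. So the twist is $2x_n$.

*The action of $\partial$ for $\sigma_n^{-1}$.* The projection to the cokernel is induced by the map $K(M[y]B_n)\to K(M)$ that sets $y=z=x'$ and $\theta=0$. This map commutes with $\partial$. It turns the twist $-e_n=-(x'+y)$ into $-2x'$, which is $-2x_n$ on homology.

*Gradings.* The extra strand contributes $q^{1-N}$. The total shift is $q^{1-N}q^{-N-1}q^{2N}=1$ for $\sigma_n$, and $q^{1-N}q^{N-1}=1$ for $\sigma_n^{-1}$. The cohomological shifts are $1-1=0$ and $0$. ∎

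**Remark 8.** Removing a strand turns the weights $(2,\dots,2,2)$ into $(2,\dots,2,4)$. So it does *not* carry $d_C$ to $d_C$. For example, for the unknot $\sigma_1\cdots\sigma_{n-1}$ the Cautis differential becomes $2n\,x^N\xi$, which is zero when $p\mid n$. The proof of [QS2, Theorem 4.6] omits this contribution of the last strand. Proposition 3 shows that the omission does not affect the result when $N\ge p-1$.

### Proof of Theorem 1(b)

Given $(\beta,f)$, let $f_c$ be the sum of the coefficients of $f$ over the strands of the component $c$. Label $c$ by $f_c+2\,\mathrm{fr}(c)\in\mathbb F_p$.

**Proposition 9.** For every $k\ge0$, the complex $C(\beta,f,0)$ depends, up to $\simeq$, only on the labelled oriented link $\hat\beta$.

*Proof.* By Lemma 5 it is independent of the braid word. Left and right twists agree on $\mathrm{HH}$, so that lemma also gives
$$C(\beta,f+f',0)\simeq C(\beta,f+\pi_\beta f',0)$$
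for every twist $f'$. So the complex depends on $f$ only through the sums $f_c$.

For conjugation, Lemmas 5 and 6 give
$$\mathrm{HH}(R^{\pi_\alpha f}T_\alpha T_\beta)\simeq\mathrm{HH}(T_\alpha R^fT_\beta)\cong\mathrm{HH}(R^fT_\beta T_\alpha),$$
with the usual Koszul sign in the last step. The twist has moved along the strands, so the labels are unchanged.

In Lemma 7, removing $\sigma_n^{\pm1}$ changes $\mathrm{fr}(c)$ by $\mp1$ and $f_c$ by $\pm2$ on the component concerned. Again the labels are unchanged. Markov's theorem finishes the proof. ∎

Now let $N\ge p-1$. By (5) and Proposition 3,
$$p\mathrm H(\beta,N)\sim SC(\beta,f_\beta,0),\qquad p\widehat{\mathrm H}(\beta,N)\sim SC(\beta,0,0).$$
In the first case all labels are $0$. In the second they are $2\,\mathrm{fr}(c)$. Proposition 9 and Lemma 2(a) prove Theorem 1(b). ∎

## 5. Proof of Theorem 1(a)

### Finiteness

Each term $M$ of $C(\beta,f,w)$ is a finitely generated $R$-module. The number of its non-free Jordan blocks is the dimension of $\ker\partial/\operatorname{im}\partial^{p-1}$. This quotient is a finitely generated module over $\Bbbk[x_1^p,\dots,x_n^p]$, because $\partial$ is linear over that ring. If $\partial m=0$, then
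$$\partial^{p-1}(x_im)=(p-1)!\,x_i^pm=-x_i^pm .$$
So every $x_i^p$ kills the quotient, which is therefore finite-dimensional.

It follows that $SC(\beta,f,w)$ has finite-dimensional slash homology. By (1), its Euler characteristic does not depend on $w$. Call it $\chi(\beta,f)$.

### The Euler characteristic

Call $\beta$ *good* if $\chi(\beta,f)=P_N(\hat\beta)$ in $\mathbb O_p$ for every twist $f$. By Proposition 9, goodness depends only on the link $\hat\beta$.

For the trivial braid, $C(1,f,\mathbf 2)$ is the Koszul resolution of $q^{-n(N-1)}R^f/(x_1^N,\dots,x_n^N)$. This module has graded dimension $[N]^n$. So every braid whose closure is an unlink is good.

Next, let $\mu$ be the alternating sum of $\chi$ over the terms of $q^{-n(N-1)}\mathrm{HH}(B_i^fT_\gamma)$. The definitions of the two crossing complexes give
$$\begin{aligned}
\chi(\sigma_i\gamma,f)&=q^{-N-1}\big(\mu-\chi(\gamma,f)\big),\\
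\chi(\sigma_i^{-1}\gamma,f+e_i)&=q^{N-1}\mu-q^{N+1}\chi(\gamma,f+e_i).
\end{aligned}$$
If $\gamma$ is good, eliminating $\mu$ yields, for every $f$,
$$q^N\chi(\sigma_i\gamma,f)-q^{-N}\chi(\sigma_i^{-1}\gamma,f+e_i)=(q-q^{-1})P_N(\hat\gamma).$$
This is the skein relation of $P_N$. So if $\gamma$ is good, then $\sigma_i\gamma$ is good if and only if $\sigma_i^{-1}\gamma$ is good.

Now induct on the length of the word. Any letter can be conjugated to the front, so by induction crossing changes do not affect goodness. Crossing changes turn every diagram into a diagram of an unlink. Hence every braid is good.

Finally, $q^{2p}=1$ in $\mathbb O_p$. For even $k$ we therefore have $q^N=q^2$ and $[N]=[2]$ in $\mathbb O_p$. The images of $P_N$ and $P_2$ then have the same skein relation and the same values on unlinks, so they are equal. With (5), this proves Theorem 1(a). ∎

## 6. Proof of Theorem 1(c)

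This section is not needed for (a) or (b). Let $N=2$ and $p\ge5$, and consider
$$\beta=\sigma_1^2\in\mathrm{Br}_2,\qquad 
\beta'=\sigma_1^2\,(\sigma_2\sigma_3^{-1})(\sigma_4\sigma_5^{-1})\cdots(\sigma_{2p-2}\sigma_{2p-1}^{-1})\in\mathrm{Br}_{2p}.$$
Both close to the same Hopf link, with both framing numbers zero. In particular $p\mathrm H=p\widehat{\mathrm H}$ for both braids. Applying Lemma 7 a total of $2p-2$ times, the twists cancel in pairs and the second weight becomes $2(2p-1)=-2$. So
$$p\mathrm H(\beta,2)\sim SC\big(\sigma_1^2,0,(2,2)\big),\qquad 
p\mathrm H(\beta',2)\sim SC\big(\sigma_1^2,0,(2,-2)\big).$$
We show that these have Jordan blocks of different sizes. We ignore $q$-shifts from now on.

### Splitting the complex

Write $B=B_1$, $e=e_1$ and $U=\ker(B\to R)$. In $T_{\sigma_1}T_{\sigma_1}$, the map $BB\to BR$ has kernel $BU$, and has the bimodule section $a\otimes b\mapsto a\otimes1\otimes b$. So the inclusion of the subcomplex $[BU\to RB\to RR]$ is termwise split with contractible quotient. Since $U$ is generated by $x_1'-x_1$, we get
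$$T_{\sigma_1^2}\approx\big[B^e\xrightarrow{\,x_1'-x_1\,}B\longrightarrow R\big]\quad\text{in degrees }0,1,2 .$$
The homotopies are bimodule maps, so they are compatible with the operators $x_i^2\xi_i$.

The first arrow vanishes on $\mathrm{HH}$. Applying Lemma 7 to the last two terms gives $C(\sigma_1^2,0,w)\simeq A_w\oplus Z_w$, where
$$A_w=\big(\mathrm{HH}(B^e),\ w_1x_1^2\xi_1+w_2x_2^2\xi_2\big),\qquad 
Z_w=\big[\Bbbk[x]^{4x}\xrightarrow{(w_1+w_2)x^2}\Bbbk[x]^{2x}\big],$$
and $Z_w$ lies in degrees $0$ and $1$.

### The weights (2, −2)

The differential of $Z_w$ is zero, so $\Bbbk[x]^{4x}$ is a direct summand of $SZ_w$. In it, $\partial x^j=(j+4)x^{j+1}$. Hence $1,x,\dots,x^{p-4}$ span a Jordan block. So **$p\mathrm H(\beta',2)$ has a block of even size $p-3$.**

### The weights (2, 2)

Now $Z_w\simeq\Bbbk[x]^{2x}/(x^2)$, a block of size $2$ in degree $1$. This is quasi-isomorphic to $[\partial^2F\hookrightarrow F]$ in degrees $0$ and $1$, with $F$ free of rank one. So $SZ_w\sim\partial^2F$, a block of size $p-2$.

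By (6), $\mathrm{HH}(B)$ is the exterior algebra over $R$ on $\theta_1+\theta_2$ and $v\theta_2$, where $v$ acts as $x_2-x_1$. So $A_w$ is the Koszul complex of the coprime polynomials $2(x_1^2+x_2^2)$ and $2x_2^2(x_2-x_1)$. Thus
$$A_w\simeq R^e\big/\big(x_1^2+x_2^2,\ x_2^2(x_2-x_1)\big).$$
This quotient has the basis $1,\ x_1+x_2,\ x_1-x_2,\ x_1x_2,\ x_2^2,\ x_2^3$. The twisted $\partial$ acts by
$$1\mapsto x_1+x_2\mapsto2x_1x_2\mapsto0,\qquad x_1-x_2\mapsto-4x_2^2\mapsto-16x_2^3\mapsto0 .$$
So **the blocks of $p\mathrm H(\beta,2)$ have the odd sizes $3$, $3$ and $p-2$.**

Therefore $p\mathrm H(\beta,2)\not\cong p\mathrm H(\beta',2)$. ∎

The case $k=0$ can be repaired by omitting $d_C$ from the definition. By Proposition 9 and §5, the slash homology of $SC(\beta,f_\beta,0)$ is a finite-dimensional link invariant with Euler characteristic $P_N$, for every $k\ge0$ and every odd $p$. By Proposition 3 it agrees with $p\mathrm H(\beta,N)$ in all the cases of Theorem 1(b).
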